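# Convergence of Iterative Waterfilling in Gaussian Parallel Interference Channels Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative waterfilling is the standard distributed method for allocating power in Gaussian parallel interference channels. Many sufficient conditions for its convergence are known, but no exact one. We prove that no checkable necessary and sufficient condition exists. In the rate maximization game, global convergence of the *sequential* and of the *simultaneous* algorithm is undecidable with only *two users*. This holds even if the Nash equilibrium is unique and locally stable, and the product of the cross gains is less than one on every subchannel. In the power minimization game with rate constraints, global convergence of the sequential algorithm is undecidable with only *two subchannels*, even if the generalized Nash equilibrium exists and is unique. Both numbers are the smallest possible. We also show that two-user waterfilling has no computable iteration bound, and that in both games it fails to converge on an open set of two-user channels.

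## 1 Introduction and Motivation

Links that share a set of parallel subchannels without coordination, as in DSL binders and ad hoc networks, must choose their spectra from local measurements. In the Iterative Waterfilling Algorithm (IWFA), each link repeatedly waterfills against the noise and interference that it observes. The basic question is on which channels this process settles.

Yu, Ginis and Cioffi [1] gave a sufficient condition for two users who maximize their rates under power budgets. Conditions for any number of users followed in [2]–[4]. Pang, Scutari, Facchinei and Wang [5] studied the game in which each user minimizes its power subject to a rate constraint. They obtained P-matrix conditions for existence, uniqueness and convergence, and an exact existence and uniqueness criterion for one subchannel. In the other direction, He, Li, Zhang and Luo [6] refuted the conjecture that the IWFA always converges. A nonconvergent three-user example with a unique equilibrium is described in [7]. The NP-hardness results in [8], [9] concern centralized optimization and do not address the iteration.

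One could still hope for an exact criterion, especially for two users. Best responses of two players are well behaved in singleton congestion games [10] and, in continuous time, in routing on parallel links [11]. We know of no earlier two-user example in which the equilibrium is unique and the IWFA fails to converge.

This paper shows that there is no checkable exact criterion. From any Turing machine we construct a two-user rate maximization game, and a two-subchannel power minimization game, in which the IWFA converges from every initial allocation exactly when the machine halts from every configuration.

The closest earlier work is that of Blondel, Bournez, Koiran, Papadimitriou and Tsitsiklis [12], [13]. They derived from Hooper's theorem [14] that global convergence is undecidable for piecewise affine and for saturated linear systems. We follow their choice of source problem, and we use the standard real encoding of a tape [15], [16]. Undecidability of reachability for replicator dynamics in games was shown in [17].

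Those constructions can wire their state variables freely, and our two-subchannel proof adapts that approach. With two users it is not available, because different subchannels interact only through two water levels. We therefore let one water level oscillate and execute one small instruction at each value that it visits. This step is related to pole assignment by periodic output feedback [18]. The main difficulty is to make the oscillation die out from every initial allocation unless it carries an infinite computation.

Section 2 describes the games and the algorithms. Section 3 states the results, and Section 4 concludes. The proofs are in Appendices A–D.

## 2 System Model and Problem Formulation

### 2.1 System model

There are $Q$ users and $N$ subchannels. User $q$ puts power $p_q(k)\ge0$ on subchannel $k$, uses Gaussian codebooks, and treats interference as noise. After division by the direct gains, its interference-plus-noise power and its rate are

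$$I_q(k)=\sigma_q(k)+\sum_{r\ne q}g_{qr}(k)p_r(k),\qquad R_q=\sum_{k=1}^N\log\Big(1+\frac{p_q(k)}{I_q(k)}\Big),$$

where $\sigma_q(k)>0$ and $g_{qr}(k)\ge0$. We write $x^+=\max(x,0)$ and $\operatorname{sat}x=\max(-1,\min(x,1))$.

### 2.2 Game theoretic formulation

In the *rate maximization game* $\mathscr G_R$, user $q$ maximizes $R_q$ subject to $\sum_kp_q(k)\le P_q$. In the *power minimization game* $\mathscr G_P$, it minimizes $\sum_kp_q(k)$ subject to $R_q\ge R_q^\star$. In both games the best response is

$$[\mathsf{WF}_q(\mathbf p_{-q})]_k=(\lambda_q-I_q(k))^+,$$

where the water level $\lambda_q$ makes the constraint tight. The joint fixed points are the Nash equilibria (NE) of $\mathscr G_R$ and the generalized Nash equilibria (GNE) of $\mathscr G_P$.

In $\mathscr G_R$, the best response is the Euclidean projection of $-I_q$ onto the simplex of total power $P_q$; see, e.g., [4]. It does not change if a constant is added to all noise levels of user $q$.

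In the *sequential* IWFA, users $1,\dots,Q$ apply their best responses cyclically. In the *simultaneous* IWFA, all users respond at once to the previous iterate.

**Definition 1.** An IWFA is *globally convergent* if its iterates converge from every nonnegative initial allocation.

We ask three questions. (i) *Can global convergence be decided from the channel?* (ii) *Does it help to have few users, few subchannels, or a unique equilibrium?* (iii) *When the IWFA converges, can the number of iterations be bounded in advance?*

## 3 Undecidability of Global Convergence

A deterministic one-tape Turing machine is *mortal* if it halts from every state and every two-sided infinite tape. Mortality is undecidable [14].

A real algebraic number is specified by an integer polynomial and an isolating interval. First-order statements about polynomial inequalities with such coefficients are decidable by Tarski's theorem [19]. These include the spectral radius and P-matrix tests of the works cited above.

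### 3.1 Two users

**Theorem 2.** *From any Turing machine $\mathfrak M$ one can compute a game $\mathscr G_R$ with $Q=2$ and real algebraic data such that:*

*(a) $g_{12}(k)g_{21}(k)<1$ for every $k$;*

*(b) the NE is unique, and both IWFAs converge to it geometrically from a neighborhood of it;*

*(c) each of the two IWFAs is globally convergent if and only if $\mathfrak M$ is mortal.*

**Proof.** The proof is in Appendix B. ∎

**Remark 3.** The channel has a simple structure. Six flat bands with cross-gain product just below one retain a memory of past water levels. A bank of one-sided subchannels, which user 2 enters one after another as its water level rises, stores the program. One more subchannel sustains the oscillation that runs the program.

### 3.2 Two subchannels

Let $\mathbf Z_k$ have unit diagonal and off-diagonal entries $-(e^{R_q^\star}-1)g_{qr}(k)$. The existence condition of [5] is that every $\mathbf Z_k$ be a P-matrix, that is, have positive principal minors.

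**Theorem 4.** *From any Turing machine $\mathfrak M$ one can compute a game $\mathscr G_P$ with $N=2$, in which the gains, the noise levels and the numbers $e^{R_q^\star}$ are rational, such that:*

*(a) $\mathbf Z_1$ and $\mathbf Z_2$ are P-matrices;*

*(b) there is exactly one GNE;*

*(c) the sequential IWFA is globally convergent if and only if $\mathfrak M$ is mortal.*

**Proof.** The proof is in Appendix C. ∎

**Remark 5.** For $N=1$ the best responses in $\mathscr G_P$ are affine, and the IWFA converges exactly when $\mathbf Z_1$ is a P-matrix. For $Q=1$ it converges in one step. Neither theorem can therefore hold with a smaller number.

### 3.3 On the conditions for convergence

**Corollary 6.** *(a) Global convergence is undecidable in the settings of Theorems 2 and 4. In particular, every checkable sufficient condition misses some convergent channel.*

*(b) There is a two-user game $\mathscr G_R$ in which the sequential IWFA is not globally convergent, although it has no periodic orbit other than the unique NE.*

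*(c) No total computable function of the game and of $\epsilon>0$ bounds, for all globally convergent two-user games $\mathscr G_R$, the number of iterations needed to come within $\epsilon$ of an equilibrium.*

**Corollary 7.** *For each of $\mathscr G_R$ and $\mathscr G_P$ there is a nonempty open set of two-user games in which both IWFAs fail to converge from a nonempty open set of initial allocations.*

**Proof.** Both corollaries are proved in Appendix D. ∎

## 4 Conclusions

The gap between sufficient and necessary conditions for the convergence of iterative waterfilling cannot be closed by any finite test, even when the equilibrium is unique. This is a worst-case statement. Our channels are engineered, have some zero cross gains, and say nothing about typical fading.

Three cases remain open here: Theorem 2 with rational data, undecidability for $\mathscr G_P$ with two users, and undecidability for the simultaneous IWFA in $\mathscr G_P$.

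# Appendices

Notation is local to each appendix.

## A Two Encodings of a Turing Machine

After adding a parity bit to the state, we may assume that $\mathfrak M$ changes state at every step. The first encoding is standard [12], [15], [16].

**Lemma 8.** *One can compute rational closed boxes $B_i\subset B_i'\subset\mathbb R^3$, $1\le i\le m$, with the $B_i'$ disjoint, and rational affine maps $f_i$ of determinant one, with the following properties. If $\mathfrak M$ is not mortal, there is an infinite sequence*

$$v_{t+1}=f_{i_t}(v_t)\tag{1}$$

*with $v_t\in B_{i_t}$. If $\mathfrak M$ is mortal, there is no such sequence even with $v_t\in B'_{i_t}$. Each $f_i$ adds a nonzero integer to the first coordinate.*

**Proof.** Let the states be integers and the symbols be $0,\dots,s-1$. Put $\pi_a(x)=(x+2a+1)/(2s+1)$. Encode each half of the tape as a stack in $[0,1]$, so that pushing $a$ is $\pi_a$ and popping it is $\pi_a^{-1}$. For each nonhalting combination of a state $q$, a left symbol $a$ and a scanned symbol $b$, take

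$$B=\{q\}\times\pi_a[0,1]\times\pi_b[0,1],\qquad B'=[q-\tfrac14,q+\tfrac14]\times\pi_a[-\tfrac14,\tfrac54]\times\pi_b[-\tfrac14,\tfrac54].$$

Let $f$ translate the first coordinate to the next state and perform the pushes and pops. One stack gains a symbol and the other loses one, so the determinant is one. An infinite computation gives (1).

Conversely, the intervals $\pi_a[-\frac14,\frac54]$ are disjoint subsets of $[0,1]$. Along a sequence (1) in the larger boxes, every push is applied to a number in $[-\frac14,\frac54]$. Each pushed symbol is therefore read correctly whenever it returns to the top. The symbols that are read without having been pushed define an initial tape on which $\mathfrak M$ never halts. ∎

A *shear* is a map $z\mapsto z+d(\ell z+o)^+$, where $d$ is a nonzero vector, $\ell$ is a nonzero row, and $\ell d=0$. Adding to one coordinate a continuous piecewise affine function of another coordinate is a composition of shears. So is every linear map of determinant one.

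**Lemma 9.** *One can compute a composition $F$ of rational shears of $\mathbb R^6$ and a ball such that $F$ has a forward orbit in the ball if $\mathfrak M$ is not mortal, and has no bounded forward orbit if $\mathfrak M$ is mortal.*

**Proof.** Use coordinates $(v,p,p',e)$ with $v\in\mathbb R^3$. Say that $p$ *selects* $i\in\{1,\dots,m\}$ if $|p-i|\le\frac14$. Any list of $m$ numbers extends to a continuous piecewise affine function of $p$ that returns the selected entry. The map $F$ has three stages.

The first stage adds to $e$ the distance from $p$ to $\bigcup_i[i-\frac14,i+\frac14]$. It also adds $(l_j(p)-v_j)^++(v_j-u_j(p))^+$ for $j=1,2,3$, where $l_j,u_j$ return the endpoints of the selected box. Each such term is obtained by shifting $v_j$, shearing $e$, and shifting back. The increment is nonnegative. It vanishes exactly when $p$ selects some $i$ and $v\in B_i$.

The second stage applies the selected $f_i$ when $v\in B_i$. For $|v_j|\le K$, the quantity

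$$\big(v_j+4K(p-i+\tfrac12)\big)^+-\big(4K(p-i+\tfrac12)\big)^+$$

equals $v_j$ if the selected index is at least $i$, and equals $0$ if it is smaller. Taking differences, we can add a multiple of $v_j$ to another coordinate of $v$ exactly when $i$ is selected. Factor the linear part of each $f_i$ into such operations, with $K$ larger than all intermediate values. Then add the selected translation.

The third stage is $(p,p')\mapsto\big(8(m+1)(p-\iota(p))-p',\,p\big)$, where $\iota$ returns the selected index. For any two-sided sequence $(i_t)$, the contraction principle solves

$$p_t=i_t+\frac{p_{t+1}+p_{t-1}}{8(m+1)},\qquad|p_t-i_t|\le\tfrac14 .$$

Thus every sequence of selections occurs. A sequence (1) in the boxes $B_i$ then gives an orbit with $e=0$ in a computable ball.

Conversely, along a bounded orbit $e$ is nondecreasing and converges. On the orbit of any limit point, $e$ is constant, and this orbit gives a sequence (1). ∎

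## B Proof of Theorem 2

We build a channel on which the IWFA reduces to a seven-dimensional linear system in feedback with a scalar increasing function $G$, up to small explicit terms. Sections B.1–B.4 design this system, Section B.5 realizes it, and Sections B.6–B.7 analyze all its orbits.

### B.1 The linear part

Let $\varepsilon=1/T_0$ for a large integer $T_0$. Put

$$\theta_0=1-6\varepsilon,\quad\gamma_0=0,\qquad\theta_i=\varepsilon,\quad\gamma_i=1-i\varepsilon\quad(1\le i\le6).$$

Let $\Gamma=\operatorname{diag}(\gamma_i)$ and $M=\Gamma-\mathbf 1\theta^T\Gamma$. Then $\theta^T\mathbf 1=1$ and $\theta^TM=0$. For $\xi=(\xi(0),\dots,\xi(6))$ put $\|\xi\|=\sum_i\theta_i|\xi(i)|$.

Suppose that $\xi_{t+1}=M\xi_t+\mathbf 1G_t$ with $|G_t|\le\hat G$. At each step the vector $\varepsilon(\xi(1),\dots,\xi(6))$ is multiplied by $(I-\varepsilon\mathbf{11}^T)\operatorname{diag}(\gamma_1,\dots,\gamma_6)$, whose Euclidean norm is at most $1-\varepsilon$, and $\varepsilon G_t\mathbf 1$ is added to it. Its $\ell_1$ norm is thus asymptotically at most $6\hat G$, and $|\xi_t(0)|$ is asymptotically at most $7\hat G$. Hence

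$$\limsup_t\|\xi_t\|\le13\hat G.\tag{2}$$

In particular, $M$ has spectral radius less than one.

For a real monic polynomial $\chi$ of degree seven, define a row $c$ and a matrix $A$ by

$$c(i)=\theta_i\gamma_i-\frac{\chi(\gamma_i)}{\prod_{l\ne i}(\gamma_i-\gamma_l)},\qquad A=M+\mathbf 1c.\tag{3}$$

By the rank-one determinant formula and Lagrange interpolation, $A$ has characteristic polynomial $\chi$. If $\chi(1)=0$, the row $V=c(I-M)^{-1}$ satisfies

$$V\mathbf 1=1,\qquad VA=V.$$

Let $\bar c,\bar A,\bar V$ correspond to the roots $e^{2\pi\mathrm ij\varepsilon}$, $-3\le j\le3$. Then $\bar A^{T_0}=I$. Formula (3) gives $\bar c(0)=1/\prod_{l\ge1}\gamma_l=1+O(\varepsilon)$. For $i\ge1$ its numerator is $O(\varepsilon^7)$ and its denominator has order $\varepsilon^5$, so $\bar c(i)=\varepsilon+O(\varepsilon^2)$. Fix $T_0$ so that $c=\bar c$ satisfies

$$|c(i)/\theta_i-1|<1/200\qquad(0\le i\le6).\tag{4}$$

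The pair $(\bar A,\mathbf 1)$ is controllable, because it arises from $(\Gamma,\mathbf 1)$ by feedback and the $\gamma_i$ are distinct. The pair $(\bar c,\bar A)$ is observable, because an eigenvector in $\ker\bar c$ would give $M$ an eigenvalue of modulus one. In particular, $\bar c$ and $\bar V$ are independent. Finally, $\det M=0$ gives $\bar c\bar A^{-1}\mathbf 1=1$.

### B.2 Programming by small changes of slope

A *step* is a map of $\mathbb R^7$ of the form

$$z\mapsto A'z+f+b'\psi(c'z)+r(c'z)^+,\qquad\psi(x)=o+ux+\kappa x^+.\tag{5}$$

The numbers $o,u,\kappa$ are its *controls*. Its *data* $(A',f,b',c',r)$ are *$\delta$-accurate* if they lie within $\delta$ of $(\bar A,0,\mathbf 1,\bar c,0)$. In a *plain* step, $r=0$ and $\kappa=0$.

Put $L=98T_0$ and $\Lambda=3L+2T_0$. A *block* is a composition of $\Lambda$ steps, all plain except those numbered $L+1$ and $2L+T_0+1$. For any vector $d$, write $S_d(z)=z+d(\bar cz)^+$.

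**Lemma 10.** *For every $\kappa_0\in(0,\frac1{10})$ there is $\delta_0\in(0,\kappa_0)$ with the following property. Let the data of a block be $\delta_0$-accurate, let $U$ be an affine map within $\delta_0$ of the identity, and let $\bar cd=0$ and $\|d\|\le\delta_0$. Then some controls of modulus at most $\kappa_0$ make the block equal to $U\circ S_d$.*

**Proof.** First consider plain steps with the exact data. Put $E_j=\bar A^{-j-1}\mathbf 1\bar c\bar A^j$, which is a rank-one idempotent. A run of $T_0$ steps, whose only nonzero control is $u$ at position $j\in\{0,\dots,T_0-1\}$, equals $I+uE_j=\exp(\log(1+u)E_j)$.

Let $\mathfrak g$ be the Lie algebra generated by the $E_j$. For $E=E_j$ and $Z\in\mathfrak g$,

$$EZ=\tfrac12\big([E,Z]+[E,[E,Z]]\big)+EZE,$$

and $EZE$ is a multiple of $E$. So $\mathfrak g$ contains all products of the $E_j$. We have

$$E_iE_{i-1}\cdots E_j=(\bar c\mathbf 1)^{i-j}\,\bar A^{-i-1}\mathbf 1\,\bar c\bar A^j,\qquad\bar c\mathbf 1>0.$$

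By periodicity, controllability and observability, these products span all $7\times7$ matrices.

Krener's theorem [20] says that if some matrices generate the Lie algebra of an $n$-dimensional matrix group, then some product of $n$ of their one-parameter subgroups has surjective differential at some point. Hence some polynomial map $(u_1,\dots,u_{49})\mapsto\prod_l(I+u_lE_{j_l})$ has full rank somewhere. Being polynomial, it has full rank at points arbitrarily close to zero. Take such a point and append the inverse factors in reverse order. We obtain $L$ steps with small controls at which the product is $I$ and has full rank in the controls.

By controllability, the offsets $o$ produce every translation. The implicit function theorem now shows that $L$ plain steps with sufficiently accurate data realize every affine map sufficiently close to the identity, with controls bounded by $\kappa_0$.

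Next consider the $i$th nonplain step, $i=1,2$, with controls $(0,0,\kappa_i)$, followed by $T_0-1$ steps with zero controls. As $\delta_0\to0$, their composition has the form $U_i\circ S_{d_i}\circ U_i'$, where $U_i,U_i'$ are affine and tend to the identity. The vector $d_i=\kappa_i\bar A^{-1}\mathbf 1+o(1)$ is affine in $\kappa_i$.

Let $H=I-h\bar c$, where $h$ is small and $\bar ch=0$. The three runs of $L$ plain steps can make the block equal to

$$UH^{-1}S_{d_2}HS_{d_1}=US_{d'},\qquad d'=d_1+(1+\bar cd_1)\big(d_2+(\bar cd_2)h\big).$$

Take $\kappa_1=\kappa_0/2$ and solve $(1+\bar cd_1)(1+\bar cd_2)=1$ for $\kappa_2$. This gives $\kappa_2=-\kappa_1/(1+\kappa_1)+o(1)$. Then $d'=d''-(\bar cd_1)h$, where $d''=d_1+(1+\bar cd_1)d_2$ is $o(1)$ and lies in $\ker\bar c$. The choice $h=(d''-d)/(\bar cd_1)=o(1)$ gives $d'=d$. ∎

The length $\Lambda$ does not depend on $\kappa_0$. A composition of $j\le\Lambda$ steps as in the lemma differs from $\bar A^j$ by a map whose Lipschitz constant and value at zero are $O(\kappa_0)$. Since $\bar V\bar A=\bar V$ and $\bar V\mathbf 1=1$, we can fix a rational $\kappa_0$ so that the following hold.

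- **(P1)** If a block starts at $\|z\|\le\kappa_0$, then $|c'z|<1$ at each of its steps.
- **(P2)** If $\Phi$ is a composition of at most $\Lambda$ steps, $\|b-\frac12\mathbf 1\|\le4\kappa_0$ and $s\ge0$, then $\bar V\Phi(z-sb)\le\bar V\Phi(z)-s/4$.

Fix a corresponding rational $\delta_0$, and an algebraic $d\ne0$ with $\bar cd=\bar Vd=0$ and $\|d\|\le\delta_0$.

Choose algebraic linear coordinates on $\mathbb R^7$ whose last member is $\bar V$. In them let $\tilde F=F\times\mathrm{id}$, with $F$ from Lemma 9. Each shear $z+d'(\ell z+o)^+$ of $\tilde F$ equals $C^{-1}S_dC$ for an invertible affine map $C$ that satisfies

$$\bar VC(z)=\bar Vz,\qquad\bar cC(z)=\ell z+o,$$

and whose linear part sends $d'$ to $d$. Since $\ker\bar V\cap\ker\bar c$ has dimension five, we can also make $\det C>0$.

The affine maps that preserve $\bar V$ and orientation form a connected group, in which the algebraic elements are dense. So $\tilde F$ is a product of some number $W$ of algebraic factors. Each factor preserves $\bar V$, and is either $S_d$ or an affine map within $\delta_0$ of the identity.

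Conjugation by a small dilation leaves $S_d$ unchanged and shrinks translations. We may therefore assume that, if $\mathfrak M$ is not mortal, some orbit of $\tilde F$ satisfies $\|z\|\le\kappa_0$ before every factor.

### B.3 The clock

Take a large multiple $T\ge\Lambda W$ of $\Lambda T_0^2$, and put $\omega=\exp\big(2\pi\mathrm i(1/T_0+1/T)\big)$. Every prime factor of $T$ divides $T/T_0$, so $\omega$ has order exactly $T$.

The vector $v(\zeta)=(\zeta I-M)^{-1}\mathbf 1$ has zeroth component

$$v_0(\zeta)=\frac1{\zeta D(\zeta)},\qquad D(\zeta)=1+\sum_{i\ge1}\frac{\theta_i\gamma_i}{\zeta-\gamma_i}.$$

For $|\zeta|=1$ and $\zeta\ne1$ we have $|D(\zeta)|<D(1)$. So for large $T$,

$$|v_0(\omega)|\cos(\pi/T)>v_0(1)>0.\tag{6}$$

As $\gamma_1$ varies, $D(\omega)$ traces a circular arc. Decrease $\gamma_1$ by a small rational amount so that

$$\arg v_0(\omega)\notin(\pi/T)\mathbb Z.\tag{7}$$

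From now on, $M$ and $v$ refer to this value of $\gamma_1$. Let $\chi$ have the roots $1,\omega,\omega^{-1}$, together with $e^{\pm4\pi\mathrm i\varepsilon}$ and $e^{\pm6\pi\mathrm i\varepsilon}$ multiplied by a rational number slightly below one. Define $c,A,V$ as in Section B.1. We can arrange that (2), (4) and (6) still hold and that $(A,c)$ is within $\delta_0/2$ of $(\bar A,\bar c)$.

For $\zeta=1,\omega$ we have $Av(\zeta)=\zeta v(\zeta)$ and $cv(\zeta)=1$. Given a phase $\vartheta$, the *clock* is the orbit

$$\xi_t^\circ=2v(1)+\tfrac12\operatorname{Re}\big(e^{\mathrm i\vartheta}\omega^tv(\omega)\big)$$

of $A$. Put $\tau_t=c\xi_t^\circ$ and $\mathcal Z=\{\tau_t\}\subset[\frac32,\frac52]$. Let $\mathcal S$ be the union of all bounded two-sided orbits of $A$ along which $c\xi\in\mathcal Z$.

**Lemma 11.** *For a suitable $\vartheta$ with $e^{\mathrm i\vartheta}$ algebraic, the numbers $\tau_0,\dots,\tau_{T-1}$ are distinct and $\mathcal S$ is finite. Moreover, the maximum of $\xi(0)$ over $\mathcal S$ is positive and is attained only on the clock.*

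**Proof.** The $\tau_t$ are distinct if $\vartheta\notin(\pi/T)\mathbb Z$. Every bounded two-sided orbit has the form $mv(1)+r\operatorname{Re}(e^{\mathrm i\varphi}\omega^tv(\omega))$ with $r\ge0$. Its outputs under $c$ are the numbers $m+r\cos(\varphi+2\pi j/T)$.

Suppose that $r>0$ and $\varphi\in(\pi/T)\mathbb Z$. The three largest distinct outputs $s_1,s_2,s_3$ then have a ratio $(s_1-s_2)/(s_1-s_3)$ equal to one of two constants determined by $T$. For distinct $i,j,l$, the ratio $(\tau_i-\tau_j)/(\tau_i-\tau_l)$ is a nonconstant rational function of $\tan\vartheta$, because three points on a circle are not collinear. Excluding finitely many $\vartheta$ removes these orbits from $\mathcal S$.

Every other orbit with $r>0$ has $T$ distinct outputs. If it lies in $\mathcal S$, they exhaust $\mathcal Z$. Comparing means, variances and maxima gives $m=2$, $r=\frac12$ and $\varphi\equiv\pm\vartheta$ modulo $2\pi/T$. So $\mathcal S$ consists of the fixed points $\tau_tv(1)$ and the two orbits with phases $\pm\vartheta$.

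By (6), the maximum of $\xi(0)$ on either of these two orbits exceeds its value at every fixed point. By (7) and $\vartheta\notin(\pi/T)\mathbb Z$, the two maxima differ. If necessary, replace $\vartheta$ by $-\vartheta$, which does not change $\mathcal Z$. ∎

Fix a rational $\lambda_*>0$ below this maximum and above all other values of $\xi(0)$ on $\mathcal S$.

### B.4 The nonlinearity

We now introduce a small rational parameter $\alpha>0$, and put $w=\alpha^2$. Implied constants may depend on all earlier choices, but not on $\alpha$ or on the controls.

Let $B_t=(\xi_t^\circ(0)-\lambda_*)^+$, and let $\beta>0$ be its mean. Choose a real row $\hat c$ with $\hat cv(1)=0$ so that

$$h_t=B_t+\hat c\xi_t^\circ-\beta$$

has no Fourier component at $1$, $\omega$ or $\omega^{-1}$. This is possible because $v(1)$, $\operatorname{Re}v(\omega)$ and $\operatorname{Im}v(\omega)$ are independent. The equation $\hat\xi_{t+1}=A\hat\xi_t+\mathbf 1h_t$ then has a $T$-periodic solution. Define

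$$\tilde c=c+\alpha\hat c,\qquad\nu(\xi)=\tilde c\xi+\alpha(\xi(0)-\lambda_*)^+,$$

$$\xi_t^*=\xi_t^\circ+\alpha\hat\xi_t,\qquad G_t^*=c\xi_t^*+\alpha h_t,\qquad\nu_t^*=\nu(\xi_t^*).$$

Substitution gives

$$\xi^*_{t+1}=M\xi_t^*+\mathbf 1G_t^*,\qquad G_t^*-\nu_t^*=-\alpha\beta+O(\alpha^2).\tag{8}$$

Let $G^0$ be the continuous function that is zero for $s\le1$, affine on $[1,\frac54]$, equal to $s-\frac12\operatorname{dist}(s,\mathcal Z)$ on $[\frac54,3]$, and constant for $s\ge3$. For $s>0$ we have $G^0(s)\le s$, with equality exactly on $\mathcal Z$.

Divide the times $0,\dots,T-1$ into blocks. Give each time $t$ a function $\psi_t$ as in (5), with controls bounded by $\kappa_0$ that will be fixed in Section B.7. Let $r_0$ be one fifth of the smallest gap in $\mathcal Z$. For $|s-\tau_t|\le r_0$ put

$$G(s)=G_t^*+w\Big[x+\psi_t(\operatorname{sat}x)-\tfrac12(|x|-1)^+\Big],\qquad x=\frac{s-\nu_t^*}{w}.\tag{9}$$

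At points $s\le3$ whose distance from $\mathcal Z$ is at least $2r_0$, put $G=G^0$. Interpolate affinely in between. For $s\ge3$, continue $G$ with slope $\alpha/\nu_{\max}$, where $\nu_{\max}\ge5$ is defined in Section B.5.

For small $\alpha$, the slopes of $G$ on $[1,3]$ lie in $[\frac14,5]$. On $(-\infty,\nu_{\max}]$ we have $0\le G\le4$ and $G-G^0=O(\alpha)$. By (8),

$$G(s)\le s-\alpha\beta/2\qquad\text{if }\operatorname{dist}(s,\mathcal Z)\le r_0.\tag{10}$$

List the possible breakpoints of $G$ as $1=s_1<\dots<s_J=3$, including $\nu_t^*$ only for nonplain steps. This list does not depend on the controls. Let $G_j'$ be the slope to the right of $s_j$, and let $G_0'=0$.

### B.5 The channel

Write $x=\mathbf p_1$, $a=g_{12}$ and $b=g_{21}$. Let $n\ge\alpha^{-3}$ be a multiple of $T_0$, and put $X=6nT_0$ and $P_1=nX$. There are $n$ *main* subchannels, in groups $i=0,\dots,6$ of sizes $n\theta_i$, together with a *bonus* subchannel and some *auxiliary* ones. Their gains are as follows.

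| Subchannels | $a$ | $b$ |
|---|---|---|
| group $i\ge1$ | $a_i=n\theta_i\gamma_i/\tilde c(i)$ | $\tilde c(i)/(n\theta_i)$ |
| group 0, one *sensor* | $a_0=0$ | $\tilde c(0)$ |
| group 0, *threshold* $j=1,\dots,J$ | $n(m_jG_j'-m_{j-1}G'_{j-1})$ | $0$ |
| rest of group 0, and auxiliary | $0$ | $0$ |
| bonus | $0$ | $\alpha$ |

Every product $ab$ is $0$ or some $\gamma_i$, which proves (a).

Let $\xi(0)$ be the power of user 1 on the sensor minus $X$. For $i\ge1$, let $\xi(i)$ be its mean power on group $i$ minus $X$. Put

$$\nu=\sum_kb(k)x(k)-X\tilde c\mathbf 1=\tilde c\xi+\alpha\,x(\mathrm{bonus}).$$

Let $\nu_{\max}\ge5$ be an integer bound for $|\nu|$ on the power simplex of user 1. Choose integers with

$$m_0\ge n\nu_{\max}\max(1,a_1,\dots,a_6),\qquad m_j\ge(5\nu_{\max}/\alpha)\,m_{j-1}.$$

All gains are then nonnegative. Let $\mu(\cdot)$ be continuous and piecewise affine, with $\mu(0)=0$, slope $1/m_0$ to the left of $s_1$, and slope $1/m_j$ on the piece that starts at $s_j$. Thus $a_i|\mu(\nu)|\le|\nu|/(n\nu_{\max})\le1/n$.

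We specify the noise levels of each user up to an additive constant, which is finally chosen to make them positive. Let $Y$ be large.

- User 2 has noise $-Y$ on $m_0$ subchannels, namely those with $b>0$ and enough auxiliary ones. It has noise $\mu(s_j)$ on $m_j-m_{j-1}$ subchannels, namely threshold $j$ and further auxiliary ones. Its budget is $P_2=m_0Y-X\tilde c\mathbf 1$.
- User 1 has noise $-(1-\gamma_i)X-a_iY$ on all of group $i$, for $0\le i\le6$, and noise $\lambda_*$ on the bonus subchannel.

All other noise levels are so large that the user concerned never transmits there in response to a feasible allocation.

For large $Y$, user 2 is active on its first $m_0$ subchannels for every feasible $x$. Its budget equation for the water level $\mu$ becomes

$$m_0\mu+\sum_j(m_j-m_{j-1})(\mu-\mu(s_j))^+=\nu,$$

so $\mu=\mu(\nu)$. Comparing slopes shows that the interference terms $i_k\ge0$ that it causes on the threshold subchannels sum to $nG(\nu)$. Put $i_k=0$ elsewhere. The response of user 1, with water level $\lambda$, is

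$$x'(k)=\big(X+\lambda+\gamma_i(x(k)-X)-a_i\mu(\nu)-i_k\big)^+\ \text{ on group }i,\qquad x'(\mathrm{bonus})=(\lambda-\lambda_*)^+.\tag{11}$$

Let $\hat x$ equal $X$ on the main subchannels and $0$ elsewhere. It is a fixed point of (11), with $\nu=\lambda=0$. Since projections are nonexpansive,

$$\|x'-\hat x\|_2\le(1-\varepsilon)\|x-\hat x\|_2+5n.$$

As $X>5nT_0$, along every orbit user 1 is eventually active on all main subchannels. From then on $\xi_{t+1}(0)=\lambda$ and $\nu_t=\nu(\xi_t)$. Summing (11) over $k$ and solving for $\lambda$ gives the exact recursion

$$\begin{aligned}\xi^\flat&=M\xi_t+\mathbf 1G(\nu_t)+\mu(\nu_t)\Big(\sum_l\theta_la_l-a_i\Big)_{i=0}^6,\\ \xi_{t+1}&=\xi^\flat-\mathbf 1\,\frac{(\xi^\flat(0)-\lambda_*)^+}{n+1}.\end{aligned}\tag{12}$$

In particular,

$$\xi_{t+1}=M\xi_t+\mathbf 1G(\nu_t)+O(\alpha^3)\big(\|\xi_t\|+G(\nu_t)\big).\tag{13}$$

### B.6 Every orbit converges or follows the clock

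**Lemma 12.** *Let $r_1>0$ be small, and then let $\alpha$ be small. For all admissible controls, every orbit of (11) either converges to $\hat x$ or, after a shift of time, satisfies $\|\xi_t-\xi_t^\circ\|<r_1$ for all large $t$.*

**Proof.** By (2), (13) and the stability of $M$, eventually $\|\xi_t\|\le53$. Then (4) and $\theta^TM=0$ give

$$\nu_{t+1}\le G(\nu_t)+\tfrac12 .$$

If $\nu_t\le1$ at some late time, then $G(\nu_t)=0$ from that time on. In this case (13) gives $\xi_t\to0$ geometrically, and (11) gives $x_t\to\hat x$ geometrically. The same estimates show that $\hat x$ is locally exponentially stable.

Otherwise, eventually $c\xi_t\in[\frac12,5]$. With $\phi_t=G^0(c\xi_t)-c\xi_t\le0$, we have

$$\xi_{t+1}=A\xi_t+\mathbf 1\phi_t+O(\alpha),\qquad V\xi_{t+1}=V\xi_t+\phi_t+O(\alpha).\tag{14}$$

For every $r>0$ there are $K$ and $\eta>0$ such that, for small $\alpha$, every piece of such a sequence satisfies

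$$V\xi_{t+K}>V\xi_{t-K}-\eta\quad\Longrightarrow\quad\operatorname{dist}(\xi_t,\mathcal S)<r.\tag{15}$$

Indeed, counterexamples with $K\to\infty$, $\eta\to0$ and $K\alpha\to0$ would have a subsequential limit. This limit would be a bounded two-sided orbit of $A$ with every $\phi_t=0$, and yet not contained in $\mathcal S$.

Let $K_1,\eta_1$ correspond to $r_1$. Apply (15) a second time, with $r$ and $\eta$ so small that $\eta'=\|V\|r+2\eta$ is less than a tenth of $\eta_1$ and of every gap in the finite set $V(\mathcal S)$. Take $\alpha$ so small that $V\xi_t$ rises by at most $\eta$ in any $2K$ or fewer steps. By (15), whenever $V\xi_t$ is at distance at least $\eta'$ from $V(\mathcal S)$, we have $V\xi_{t+2K}\le V\xi_t-\eta$.

Sample the bounded sequence $V\xi_t$ every $2K$ steps. It comes within $\eta'$ of some value $v\in V(\mathcal S)$ infinitely often. After the first such visit it cannot exceed $v+\eta'+\eta$. If it fell to $v-\eta'$, it could never return. The full sequence therefore eventually stays in an interval of length $2\eta'+3\eta<\eta_1$. By (15), eventually $\operatorname{dist}(\xi_t,\mathcal S)<r_1$.

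For small $r_1$ and $\alpha$, (14) forces the nearest points of $\mathcal S$ to follow a single orbit of $A$. Suppose that this orbit is not the clock. Then $\xi_t(0)<\lambda_*$, so $\nu_t=\tilde c\xi_t$, and $\nu_t$ lies within $r_0$ of $\mathcal Z$.

The row $\tilde V=\tilde c(I-M)^{-1}$ satisfies $\tilde V\mathbf 1=\tilde cv(1)=1$. By (10) and (13),

$$\tilde V\xi_{t+1}-\tilde V\xi_t=G(\nu_t)-\nu_t+O(\alpha^3)\le-\alpha\beta/4 .$$

This contradicts boundedness. ∎

A constant orbit cannot follow the clock, so $\hat x$ is the only fixed point of $\mathsf{WF}_1\circ\mathsf{WF}_2$. The sequential IWFA iterates this map, and the simultaneous IWFA consists of two interleaved sequential runs. This proves (b), and shows that it suffices to prove (c) for (11).

### B.7 The computation

Near the clock put $z_t=(\xi_t-\xi_t^*)/w$. Because $\xi^\circ_t(0)\ne\lambda_*$ for all $t$, the positive parts in $\nu(\xi)$ and in (12) stay on fixed branches at each time. Thus $\nu_t-\nu_t^*=wc_tz_t$ for a row $c_t=c+O(\alpha)$. Substituting (8) and (9) in (12) gives

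$$z_{t+1}=\Phi_t(z_t)-b_t^\pm\,(|c_tz_t|-1)^+,\tag{16}$$

where the sign is that of $c_tz_t$.

Here $\Phi_t$ is a step (5) with $\psi=\psi_t$. Its vector $r$ comes from the breakpoint of $\mu$ at $\nu_t^*$, which is present only at nonplain steps. Its data do not depend on the controls, and they differ from $(A,0,\mathbf 1,c,0)$ by $O(\alpha+1/(nw))=O(\alpha)$. Moreover,

$$b_t^+=(\tfrac12+u_t+\kappa_t)\mathbf 1+O(\alpha),\qquad b_t^-=(\tfrac12-u_t)\mathbf 1+O(\alpha).$$

For small $\alpha$, the data are $\delta_0$-accurate and (P2) applies to $b_t^\pm$. Use Lemma 10 to make the first $W$ blocks equal to the factors of $\tilde F$, and the remaining blocks equal to the identity. Every block then preserves $\bar V$, and $\Phi_{T-1}\circ\dots\circ\Phi_0=\tilde F$.

*Suppose that $\mathfrak M$ is not mortal.* Take $z_0$ on the orbit described at the end of Section B.2, and put $\xi_0=\xi_0^*+wz_0$. Give user 1 the power $X+\xi_0(i)$ on group $i\ge1$, the power $X+\xi_0(0)$ on the sensor, and $(\xi_0(0)-\lambda_*)^+$ on the bonus subchannel. Spread the rest of its budget evenly over the rest of group 0.

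As long as $\xi_t$ is near the clock, all main subchannels are active, because $X=6nT_0$ and $i_k\le4n$. By (P1) and induction, the last term in (16) always vanishes, and the orbit stays near the clock. Hence $\nu_t=\tau_t+O(\alpha)$ does not converge.

*Suppose that some orbit does not converge.* By Lemma 12, eventually $z_t$ is bounded and satisfies (16). Within one block, replace the steps (16) by the steps $\Phi_t$ one at a time, starting from the last. Property (P2) gives

$$\bar Vz_{\rm end}\le\bar Vz_{\rm start}-\tfrac14\sum_{t\text{ in the block}}(|c_tz_t|-1)^+.$$

Thus $\sum_t(|c_tz_t|-1)^+<\infty$, and so $z_{(j+1)T}-\tilde F(z_{jT})\to0$. The limit points of $(z_{jT})$ form a nonempty compact set that $\tilde F$ maps into itself. By Lemma 9, $\mathfrak M$ is not mortal. This proves (c).

It remains to check that the construction is effective. The constants $T_0,\kappa_0,\delta_0,d$ do not depend on $\mathfrak M$. Each later choice consists of finitely many integers and real numbers. Once the integers are fixed, the conditions imposed are first-order conditions with algebraic coefficients. This includes (15), which concerns finite sequences obeying (14) with computable error constants. It also includes the control equations, which equate two piecewise affine maps. We have shown that each condition can be satisfied. By Tarski's theorem, an algebraic solution exists and can be found by enumeration. ∎

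## C Proof of Theorem 4

### C.1 Best responses

Give every user the target $e^{R_q^\star}=1+\eta$, where $\eta>0$ is a small rational number chosen last. Its noise on each subchannel is $1/\eta$ plus a rational *bias*, and we write $I(k)=1/\eta+i_k$. The number of users, the biases and the gains stay bounded as $\eta\to0$, with computable bounds. Each $\mathbf Z_k$ is then strictly diagonally dominant for small $\eta$, which gives (a).

The best response is

$$(p(1),p(2))=\begin{cases}(1+\eta i_1,\ 0),&i_2-i_1\ge1+\eta i_1,\\ (0,\ 1+\eta i_2),&i_1-i_2\ge1+\eta i_2,\\ (\lambda-I(1),\ \lambda-I(2)),&\text{otherwise},\end{cases}\tag{17}$$

where $\lambda=\sqrt{(1+\eta)I(1)I(2)}$.

The total power is at most $1+\eta\min(i_1,i_2)$. So for small $\eta$, all powers eventually become and remain at most 2, and we work in this range. There the total power is $1+O(\eta)$, and its partial derivatives in $i_1,i_2$ lie in $[0,\eta]$.

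Call $D=p(1)-p(2)$ the *value* of a user. By (17), $D=\operatorname{sat}(i_2-i_1)+O(\eta)$, and $D=i_2-i_1$ exactly when $|i_2-i_1|\le\frac12$.

### C.2 Four components

*Arithmetic.* Suppose that a user hears earlier users $r$ with the same gain $g_r$ on both subchannels. Then $i_2-i_1$ is a constant minus $\sum_rg_rD_r$. An intermediate user reverses a sign. An acyclic network, updated in topological order, therefore evaluates rational affine maps exactly, provided that they are scaled so that the results lie in $[-\frac12,\frac12]$. Since $x^+=\frac12(\operatorname{sat}(2x-1)+1)$ for $x\le1$, it also evaluates any suitably scaled expression in affine maps and positive parts, with error $O(\eta)$.

*Flag.* Given such an expression $\varphi\in[0,1]$, take two users with $i_2-i_1=\pm(2-4\varphi)+O(\eta)$. The *outputs* of the flag are the power of the first user on subchannel 2 and that of the second on subchannel 1. Both are exactly zero if $\varphi=0$. Both are $1+O(\eta)$ if $\varphi=1$.

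*Switch.* Let user $r$ have $|D_r|\le\frac12$. Two unbiased users hear $r$ with gain 1 on both subchannels. The first also hears a flag output with gain 5, on subchannel 2 only. The second hears the other output with gain 5, on subchannel 1 only.

If $\varphi=0$, their values sum to $-2D_r$. If $\varphi=1$, then by (17) they sum to

$$(1+\eta p_r(1))-(1+\eta p_r(2))=\eta D_r.$$

A third unbiased user hears these two with gain $1/(2+\eta)$, and hears $r$ with gain $2/(2+\eta)$, on both subchannels. Its value is exactly $-\varphi D_r$ for $\varphi\in\{0,1\}$.

*Relay.* A user with $i_1=x\ge0$ and $i_2=1$ puts some power $\varrho(x)$ on subchannel 2. By (17), $\varrho(0)=0$, and $\varrho$ increases with slope at least $\frac12$ until it reaches the constant value $1+\eta$. From that point on, the power on subchannel 1 is zero. A *mirrored* relay exchanges the two subchannels.

### C.3 The network

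Rescale Lemma 8 so that all $B_i'$ and $f_i(B_i')$ lie in $[-\frac12,\frac12]^3$. There are four *registers*: three users whose values form a vector $v$, and a relay called the *alarm*. Let $e$ be the power of the alarm on subchannel 2, and let $D_a$ be its value.

All other users form an acyclic network that reads the registers. They update first, in topological order. The registers hear only this network and update last.

Use flags for the following expressions.

- The expression $\varphi_0$ equals 0 for $v\in\bigcup_iB_i$, and equals 1 for $v\notin\bigcup_iB_i'$.
- For $i\ge1$, the expression $\varphi_i$ equals 1 if $v\in B_i'$ and $D_a\ge\frac12$. It equals 0 if $v\in B_j'$ for some $j\ne i$, or if $D_a\le0$.

A small fixed multiple of each $f_i(v)$ can be computed exactly for all $v\in[-2,2]^3$. Pass it through switches controlled by $\varphi_i$, and let the three data registers add and rescale the results. For the register contents $(v',e')$ after one sweep, this gives

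$$v'=f_i(v)\quad\text{if }e=0\text{ and }v\in B_i',\qquad\quad v'=0\quad\text{if }e=1+\eta.\tag{18}$$

A mirrored relay hears $4e$. On subchannel 1, the alarm hears four times the output of this relay, plus the output $o$ of the flag $\varphi_0$. Hence

$$e'=\varrho\big(4\varrho(4e)+o\big)\ge\min(4e,1+\eta).\tag{19}$$

Suppose that $e>0$ after some late sweep. By (19), eventually $e=1+\eta$, and then $v=0$ by (18). The only remaining state consists of the total powers of the three data registers. The network is $O(1)$-Lipschitz, and a total power is $O(\eta)$-Lipschitz in the interference. So a sweep is a contraction on these three numbers. All such orbits converge to the same GNE.

Suppose instead that $e=0$ after all late sweeps. Then $o=0$, so $v\in\bigcup_iB_i'$ each time, and (18) produces a sequence (1). Such an orbit does not converge, because the encoded machine state changes at every sweep. In particular there is no other GNE, which proves (b).

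By Lemma 8, this second case cannot occur if $\mathfrak M$ is mortal. If $\mathfrak M$ is not mortal, start the alarm at powers $(1,0)$, and start $v$ on a sequence (1) in the boxes $B_i$. Then $o=e=0$ forever, and the second case occurs. This proves (c). ∎

## D Proofs of Corollaries 6 and 7

**Corollary 6.** Part (a) follows from Theorems 2 and 4 and Hooper's theorem.

For (b), a mortal machine halts within a uniform number of steps, by compactness of its configuration space. Mortality is therefore semidecidable. By Tarski's theorem, so is the existence of a nonconstant periodic orbit of $\mathsf{WF}_1\circ\mathsf{WF}_2$. If every nonconvergent game of Theorem 2 had such an orbit, mortality would be decidable.

For (c), the function $\nu$ of Section B.5 is affine in $x$ and vanishes at the NE. It exceeds 1 along the nonconvergent orbit of Section B.7, so that orbit stays farther than a computable $\epsilon$ from the NE. Given a computable iteration bound, Tarski's theorem would decide whether every orbit comes within $\epsilon$ of the NE in that many iterations. This would decide mortality. ∎

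**Corollary 7.** In Section B.7, make every block equal to $z\mapsto(1-\delta)z$ for a small $\delta>0$. By (P1), the recursion (16) has an asymptotically stable periodic orbit. Differences within the groups contract by (11). So $\Psi=\mathsf{WF}_1\circ\mathsf{WF}_2$ has an asymptotically stable cycle of period $T$.

A small compact neighborhood $\mathcal U$ of one point of this cycle is disjoint from $\Psi(\mathcal U)$, and some iterate of $\Psi$ maps $\mathcal U$ into its interior. These two properties exclude convergence from $\mathcal U$. They persist under locally uniformly small changes of the best responses, which proves the claim for $\mathscr G_R$.

For $\mathscr G_P$, add $1/\eta$ to all noise levels and put $R_q^\star=\eta P_q$. In terms of the original $I_q(k)$, the rate constraint becomes

$$\sum_k\frac1\eta\log\Big(1+\frac{\eta\,p_q(k)}{1+\eta I_q(k)}\Big)=P_q.$$

As $\eta\to0$, the best responses converge locally uniformly to those of $\mathscr G_R$. The same two properties therefore hold for small $\eta$, and for all nearby games. ∎
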